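\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title[Betti tables for matrix factorizations of binary forms]{Betti tables for indecomposable matrix factorizations of binary forms of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
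G\'elinas determined the Betti tables of the indecomposable graded matrix factorizations of a squarefree binary quartic. We treat squarefree binary forms of every degree. We prove an interlacing criterion which is sharp up to one unit. In characteristic zero we also decide, by a quadratic inequality, all tables in two classes which together contain the whole quartic list.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, let $S=k[X,Y]$ and $\m=(X,Y)$, and let $f=l_1\cdots l_n$ be a product of $n\geq 2$ pairwise non-proportional linear forms. The curve singularity $R=S/f$ has finite Cohen--Macaulay type for $n\leq 3$, is tame for $n=4$ and is wild for $n\geq5$ \cite{DG}. In the tame case G\'elinas \cite{G1,G2} listed the Betti tables of all indecomposable graded matrix factorizations of $f$, in the spirit of Pavlov's work on plane cubics \cite{Pav}. His argument rests on a classification of the indecomposables themselves, which is not available for $n\geq5$. We know of no earlier description of their tables in that range.

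A graded matrix factorization of $f$ of \emph{size} $m$ consists of a matrix
\[
\varphi:\bigoplus_{i=1}^m S(-b_i)\longrightarrow\bigoplus_{i=1}^m S(-a_i),\qquad a_1\leq\dots\leq a_m,\quad b_1\leq\dots\leq b_m,
\]
such that $\psi=f\varphi^{-1}$ has polynomial entries. We record its Betti table as the pair of sequences $\beta=(a;b)$, and call $e=\sum(b_i-a_i)$ the \emph{multiplicity}. A pair of nondecreasing integer sequences \emph{occurs} if it is the table of an indecomposable factorization. Put
\[
q_n(m,e)=m^2-me+\frac{e^2+\rho(n-\rho)}{n},\qquad \rho\equiv e \bmod n,\quad 0\leq\rho<n.
\]
A table is \emph{balanced} if $a_m-a_1\leq1$ and $b_m-b_1\leq 1$. It is a \emph{plateau of height} $c\geq1$ if no degree appears in both $a$ and $b$ and, up to a shift,
\begin{equation}\label{plateau}
\sum_i (z^{a_i}-z^{b_i})=(1-z)\bigl(u+cz+\dots+cz^w+vz^{w+1}\bigr)
\end{equation}
with $u,v\geq0$ and $w\geq1$. Our main result is as follows (see \ref{interlace}, \ref{tits}, \ref{balanced}, \ref{square}, \ref{small}, \ref{plateauthm}).

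\begin{thm*}
Let $\beta$ be a table of size $m\geq2$ and multiplicity $e$.
\begin{enumerate}
\item If $\beta$ occurs, then $q_n(m,e)\leq1$ and
\[
a_{i+1}<b_i,\qquad b_{i+1}<a_i+n\qquad(1\leq i<m).
\]
\item If $a_{i+1}+1<b_i$ and $b_{i+1}+1<a_i+n$ for all $i<m$, then $\beta$ occurs. These are exactly the tables of the indecomposables for which all entries of $\varphi$ and $\psi$ lie in $\m^2$.
\item If $e\leq n$ or $e\geq(m-1)n$, then the conditions in $(1)$ are sufficient.
\end{enumerate}
Assume moreover that $\operatorname{char}k=0$.
\begin{enumerate}\setcounter{enumi}{3}
\item A balanced table occurs if and only if $q_n(m,e)\leq1$.
\item A plateau of height $c$ occurs if and only if $q_n(c,e)\leq1$.
\end{enumerate}
\end{thm*}

Every table in the quartic list is balanced or a plateau, so (4) and (5) extend all of its families to arbitrary degree. Parts (2) and (3) are two cases of one criterion, Theorem \ref{chain}. For $n\geq5$ the theorem is not a complete list: it leaves open some unbalanced tables with $b_i=a_{i+1}+1$ or $a_i+n=b_{i+1}+1$ for some $i$. We show that the two simplest candidates for a complete answer both fail. The conditions in (1) are not sufficient in general, and for $n\geq5$ the tables do not form finitely many linear families, as they do for $n=4$.

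In place of the derived equivalence used in \cite{G1}, we regard a matrix factorization directly as a parabolic bundle on $\PP^1$, so that its table is a pair of splitting types. This dictionary is elementary; compare the use of weighted projective lines for triangle singularities in \cite{KLM}. Crawley-Boevey's version of Kac's theorem \cite{CB2} then gives the ranks and degrees of the indecomposables, and our task is to control the two splitting types. For (4) we do so by deforming a Higgs field with generic residues. The link between such residues and indecomposability comes from \cite{CB1} and from Letellier \cite{Let}, and the deformation theory is that of Biswas and Ramanan \cite{BR}. Letellier counts indecomposable parabolic structures on one fixed bundle, and proves the bound $a_{i+1}-a_i\leq n-2$ which is implied by (1). Interlacing conditions similar to ours appear in work of Larson and Vemulapalli \cite{LV} on curves in Hirzebruch surfaces.

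\section{Background and setup}

All morphisms have degree zero, and indecomposability refers to the additive category of graded matrix factorizations. A unit entry of $\varphi$ or $\psi$ splits off a summand of size one. Hence an indecomposable of size $m\geq2$ has entries in $\m$. By \cite{Eis}, these factorizations are the minimal presentations of the indecomposable graded maximal Cohen--Macaulay $R$-modules with $m$ generators. We write $\beta_{0,s}$ and $\beta_{1,s}$ for the number of times $s$ appears in $a$ and in $b$. For $I\subseteq\{1,\dots,n\}$ put $l_I=\prod_{j\in I}l_j$. Up to scalars, the factorizations of size one are the $(l_I,f/l_I)$.

\subsection*{Parabolic bundles}
Let $D=p_1+\dots+p_n$ be the divisor of $f$ on $\PP^1$. Sheafification identifies graded free $S$-modules with vector bundles. So a matrix factorization is a pair of bundles
\[
E=(F\supseteq G),\qquad G\supseteq F(-D),\qquad F\cong\bigoplus\OO(-a_i),\quad G\cong\bigoplus\OO(-b_i),
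\]
and a morphism $E\to E'$ is a map $F\to F'$ carrying $G$ into $G'$. Put
\[
V_j=(F/G)_{p_j},\qquad W_j=\ker\bigl(F|_{p_j}\to V_j\bigr),\qquad r_j=\dim V_j .
\]
The subspaces $W_j$ are arbitrary and determine $G$. Thus $E$ is the same thing as a parabolic bundle with one subspace at each $p_j$. We call $(m;r)=(m;r_1,\dots,r_n)$ its \emph{type} and $\deg F$ its \emph{degree}. Note that $\sum r_j=e$.

Two operations preserve indecomposability. The syzygy $(G\supseteq F(-D))$ has table $(b;a+n)$ and multiplicity $nm-e$. The transpose $(G^\vee\supseteq F^\vee)$ has table $(-b;-a)$, read backwards, and multiplicity $e$.

A sequence of factorizations is called exact if it is exact on $F$ and on $G$.

\begin{lem}\label{ext}
The space $\Ext^1(E,E')$ is the cokernel of a linear map between spaces of dimensions
\[
\sum_j r_jr'_j\qquad\text{and}\qquad \sum_{i,s}\max(b'_s-a_i-1,0).
\]
The functor $\Ext^1(E,-)$ is right exact.
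\end{lem}

\begin{proof}
The sheaf of local morphisms lies in an exact sequence
\[
0\to\sHom(F,G')\to\sHom(E,E')\to\bigoplus_j\Hom(V_j,V_j')\to0 .
\]
So $\sHom(E,-)$ is exact, extensions split locally, and $\Ext^1(E,E')=H^1(\sHom(E,E'))$. Both claims follow by taking cohomology.
\end{proof}

\begin{lem}\label{split}
Suppose that $\varphi=\left(\begin{smallmatrix}\varphi'&*\\0&\varphi''\end{smallmatrix}\right)$, where the square blocks have tables $(a';b')$ and $(a'';b'')$. If $\max b'\leq\min a''+1$, then $E$ is decomposable.
\end{lem}

\begin{proof}
The matrix $\psi=f\varphi^{-1}$ is also block triangular. So the blocks are factorizations $E',E''$ of $f$, and $E$ is an extension of $E''$ by $E'$. By Lemma \ref{ext}, $\Ext^1(E'',E')=0$.
\end{proof}

\subsection*{Roots}
The star-shaped graph with $n$ arms of length one has Tits form
\[
q(m;r)=m^2+\sum r_j^2-m\sum r_j .
\]
Write $e=\sum r_j$. The Weyl group is generated by $s_0:m\mapsto e-m$ and $s_j:r_j\mapsto m-r_j$. For $m>0$, the fundamental region is given by $2m\leq e$ and $0\leq 2r_j\leq m$. Up to sign, the roots are the Weyl group translates of the coordinate vectors and of the fundamental region. They satisfy $q\leq1$.

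\begin{thm}[Crawley-Boevey, {\cite[Corollary to Theorem 1]{CB2}}]\label{kac}
Let $m\geq1$ and $d\in\Z$. There is an indecomposable of type $(m;r)$ and degree $d$ if and only if $(m;r)$ is a root.
\end{thm}

In \cite{CB2} this is stated for the vector $(m;\dim W_j)=s_1\cdots s_n(m;r)$, which is equivalent. Call $(m;r)$ \emph{level} if the $r_j$ differ by at most one. For fixed $m$ and $e$, the form $q$ is minimized by the level vectors, where its value is $q_n(m,e)$.

\begin{lem}\label{roots}
Let $m\geq1$ and $q_n(m,e)\leq1$. Then there is a root $(m;r)$ with $\sum r_j=e$. Unless $n=4$ and $e=2m$, it can be chosen with coprime coordinates.
\end{lem}

\begin{proof}
The $r_j$ in a level vector have the sign of $e$ or vanish, and $me<0$ forces $q\geq3$. So a level vector with $q\leq1$ cannot have coordinates of both signs.

We show by induction on $m+e$ that every nonzero nonnegative level vector with $q\leq1$ is a root. If $m=0$ or $e=0$, it is a coordinate vector. Otherwise, if $2m>e$, apply $s_0$. If some $2r_j>m$, replace every $r_j$ by $\min(r_j,m-r_j)$, which is a product of reflections. In both cases we get a smaller level vector, and it is nonnegative by the first paragraph. If neither case applies, we are in the fundamental region. This proves the first claim.

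Now suppose that the level root $\alpha=(m;r)$ is divisible by $c\geq2$. Then all $r_j$ are equal, say to $x$, and $q(\alpha)=m^2-nmx+nx^2$ is divisible by $c^2$, hence at most $0$. This is impossible for $n\leq3$, and gives $e=2m$ for $n=4$. Let $n\geq5$. We claim that $\alpha+\epsilon$ is a root, where $\epsilon=(0;1,-1,0,\dots,0)$. This suffices, since it has coordinates $x+1$ and $x$.

The reduction above takes $\alpha$ to a vector $(m';x',\dots,x')$ of the fundamental region, with $c$ dividing $m'$ and $x'$. It uses only $s_0$ and $s_1\cdots s_n$, which preserve $\epsilon$ up to sign. So up to the order of the arms, $\alpha+\epsilon$ goes to $(m';x'+1,x'-1,x',\dots,x')$. If $2x'<m'$, then $2x'+2\leq m'$ and this vector is in the fundamental region. If $2x'=m'$, one more reflection gives $(m';x'-1,x'-1,x',\dots,x')$. This is in the fundamental region because $nx'-2\geq4x'$.
\end{proof}

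\section{Necessary conditions}

For $1\leq i\leq m$ put $d_i=b_i-a_i$. For $1\leq i<m$ define the \emph{gaps}
\[
g_i=b_i-a_{i+1},\qquad g_i^*=a_i+n-b_{i+1}.
\]
Passing to the syzygy exchanges $g_i$ and $g_i^*$. We have $g_i\leq d_i,d_{i+1}$ and $g_i^*\leq n-d_i,\,n-d_{i+1}$. Call a table \emph{interlacing} if all its gaps are positive.

\begin{prop}\label{interlace}
The table of an indecomposable of size $m\geq2$ is interlacing. If all entries of $\varphi$ and $\psi$ lie in $\m^2$, then all gaps are at least $2$.
\end{prop}

\begin{proof}
The entries of $\varphi$ in the first $i$ columns and the last $m-i$ rows have degree at most $g_i$. They vanish if $g_i\leq0$, and also if $g_i=1$ and the entries lie in $\m^2$. In either case Lemma \ref{split} gives a contradiction. For $g_i^*$, use the syzygy.
\end{proof}

\subsection*{Linear relations}
Suppose that $a_1\geq0$ and $b_1\geq1$. Let $K\subseteq G$ be the sum of the summands $\OO(-1)$, and let $F_0\subseteq F$ be the sum of the summands $\OO$. If $K$ is a subbundle of $F_0$, then $E^\flat=(F/K\supseteq G/K)$ is a factorization of size $m-\beta_{1,1}$ with the same $r_j$.

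\begin{lem}\label{flat}
\begin{enumerate}
\item When $E^\flat$ is defined, it is indecomposable if and only if $E$ is.
\item If $E$ is indecomposable of size $m\geq 2$ and $a_1\geq0$, then $E^\flat$ is defined.
\item Every $E'$ with $b_1'\geq2$ is of the form $E^\flat$, where the table of $E$ is obtained as follows. Each $a'_i<0$ is replaced by $1-a'_i$ generators of degree $0$, and $-a'_i$ relations of degree $1$ are added.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The other summands of $G$ have degree at most $-2$, so endomorphisms of $E$ preserve $K$. The map $\End E\to\End E^\flat$ is onto because $\Ext^1(F,K)=0$. Its kernel is $\Hom(F,K)$, which has square zero because such maps vanish on $F_0\supseteq K$. So one ring is local if and only if the other is.

(2) By Proposition \ref{interlace} we have $b_1\geq1$, and $K\subseteq F_0$ because $\varphi$ has entries in $\m$. Suppose that $K\to F_0$ is not injective on some fibre. Then $\varphi$ sends a basis vector of degree $1$ to a linear form times a basis vector of degree $0$. This contradicts Lemma \ref{split}.

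(3) Cover each summand $\OO(-a_i')$ of $F'$ with $a'_i<0$ by its global sections:
\[
0\to\OO(-1)^{-a'_i}\to\OO^{1-a_i'}\to\OO(-a_i')\to0 .
\]
This gives a surjection $F\to F'$ with kernel $K$. Let $G$ be the preimage of $G'$. Then $G\cong K\oplus G'$, since $\Ext^1(G',K)=0$.
\end{proof}

\begin{prop}\label{tits}
If a table of size $m\geq2$ occurs, then $q_n(m,e)\leq1$. If moreover $a_1\geq0$ and $b_m\leq N$, where $N\geq3$, then
\[
q_n(m-\beta_{1,1}-\beta_{0,N-1},\,e)\leq1 .
\]
\end{prop}

\begin{proof}
The first claim follows from Theorem \ref{kac}. For the second, pass to the indecomposable $E^\flat$. Its generators coming from $F_0/K$ have degree at most $0$, and the others are unchanged. So it still has $\beta_{0,N-1}$ generators of degree $N-1$.

If $\beta_{0,N-1}>0$, then $E^\flat$ has size at least $2$, because either $K=0$ or $F_0/K\neq0$. Its transpose, shifted by $N$, has generators in degrees $\geq0$ and $\beta_{0,N-1}$ relations of degree $1$. We remove these by Lemma \ref{flat}. In all cases we reach an indecomposable of size $m-\beta_{1,1}-\beta_{0,N-1}$ and multiplicity $e$, and Theorem \ref{kac} applies.
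\end{proof}

\section{Chains of matrix factorizations}

Let $\beta$ be interlacing, of size $m\geq2$. Cut $\{1,\dots,m\}$ after each $i$ with $g_i\geq2$, and call the resulting intervals \emph{segments}. The \emph{weight} of a segment is the sum of its $d_i$. We say that $\beta$ is \emph{sparse} in the following two cases.
\begin{enumerate}[(a)]
\item There is no cut, and $m<e\leq n$.
\item There is a cut, and at each cut $i$ the weights $e',e''$ of the two adjacent segments satisfy $e'+e''\leq n+g_i-2$.
\end{enumerate}

\begin{thm}\label{chain}
Every sparse table occurs.
\end{thm}

We will realize the segments separately and then glue them. In a sparse table each segment contains an index with $d_i\geq2$ and has weight at most $n$. In case (b) both facts follow from $2\leq g_i\leq d_i,d_{i+1}$.

\begin{lem}\label{comb}
Let $\beta$ be a table with all $g_i=1$ and some $d_i\geq2$. For every set $I\subseteq\{1,\dots,n\}$ with $|I|=e$, there is an indecomposable with table $\beta$ such that $r_j=1$ for $j\in I$ and $r_j=0$ otherwise.
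\end{lem}

\begin{proof}
Choose coordinates with $Y\nmid f$. Put $T=X/Y$ and $V=k[T]/l_I(T,1)$, so that $(S/l_I)[Y^{-1}]=V[Y^{\pm1}]$. Let $\delta_0,\dots,\delta_{e-1}$ be the sequence
\[
a_1,a_1+1,\dots,b_1-1,\quad a_2,\dots,b_2-1,\quad\dots,\quad a_m,\dots,b_m-1 .
\]
It increases by $1$ within each block, and by $0$ from one block to the next. Hence the span $M$ of the elements $T^sY^t$ with $0\leq s<e$ and $t\geq\delta_s$ is an $S$-submodule, on which $Y$ is a nonzerodivisor.

The quotient $M/YM$ has basis $T^sY^{\delta_s}$. Multiplication by $X$ sends each basis vector to the next one in its block, and kills the last one. So $M/YM\cong\bigoplus_i(k[X]/X^{d_i})(-a_i)$. Therefore $M$ has Betti table $\beta$, and it has the required $r_j$.

An endomorphism of $M$ is multiplication by some $p\in V$. It preserves the lowest graded piece of $M$. This piece consists of the polynomials in $T$ of degree less than some $h$, and $0<h<e$ because some $d_i\geq2$. Thus $\deg p<h$. If $\deg p>0$, then $p\,T^{h-\deg p}$ has degree $h$, a contradiction. So $\End M=k$.
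\end{proof}

Let $e_1,\dots,e_N$ be the weights of the segments of a sparse table. Choose successively sets $I_t$ of cardinality $e_t$ with $|I_t\cap I_{t+1}|=\max(0,e_t+e_{t+1}-n)$. Let $B_t$ be the corresponding indecomposable from Lemma \ref{comb}. If $i$ is the cut between segments $t$ and $t+1$, then $|I_t\cap I_{t+1}|\leq g_i-2$. So Lemma \ref{ext} gives
\begin{equation}\label{nonzero}
\dim\Ext^1(B_{t+1},B_t)\geq(g_i-1)-|I_t\cap I_{t+1}|\geq1 .
\end{equation}

\begin{lem}\label{hom}
For $t<s$, every nonzero morphism $B_t\to B_s$ is an isomorphism between factorizations of size one. Moreover $\Hom(B_t,B_{t+1})=0$.
\end{lem}

\begin{proof}
Both components of a nonzero morphism are nonzero. As $a$ and $b$ are nondecreasing, the last pair of degrees of $B_t$ must equal the first pair of degrees of $B_s$. Call this pair $(a_i,b_i)$. Both components are constant matrices, and $b_i-a_i\geq2$ since the pair is next to a cut.

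Suppose that $B_s$ has size at least $2$. Its second generator has degree $b_i-1>a_i$, so the $F$-component lands in the first summand $\OO(-a_i)$. The image of the $G$-component contains a basis vector of degree $b_i$, which the matrix of $B_s$ therefore sends into that summand. By Lemma \ref{split}, $B_s$ is decomposable, a contradiction. The transposed argument shows that $B_t$ has size one.

The morphism is now a pair of nonzero scalars, which forces $I_t=I_s$. For $s=t+1$ this is excluded, since $|I_t\cap I_{t+1}|$ is smaller than the gap, hence smaller than $|I_t|$.
\end{proof}

\begin{proof}[Proof of theorem \ref{chain}]
We construct indecomposables $E_t$ and surjections $\pi_t:E_t\to B_t$. The table of $E_t$ will consist of the first $t$ segments, and we require:
\begin{center}
$(*)$\quad for $s>t$, every morphism $E_t\to B_s$ factors through $\pi_t$.
\end{center}
Start with $E_1=B_1$. By \eqref{nonzero} and right exactness, there is an extension
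\[
\xi:\quad 0\to E_t\to E_{t+1}\to B_{t+1}\to0\qquad\text{with } \pi_{t*}\xi\neq0 .
\]
The underlying sequences of bundles $F$ and $G$ split, because $a$ and $b$ are nondecreasing. So $E_{t+1}$ has the required table.

Let $s>t+1$. By $(*)$ and Lemma \ref{hom}, a nonzero map $E_t\to B_s$ is $\pi_t$ followed by an isomorphism. It does not extend to $E_{t+1}$, since $\pi_{t*}\xi\neq0$. Hence every map $E_{t+1}\to B_s$ vanishes on $E_t$, which is $(*)$ for $t+1$.

By $(*)$ and Lemma \ref{hom} again, $\Hom(E_t,B_{t+1})=0$. So an idempotent of $E_{t+1}$ preserves $E_t$, and acts as $0$ or $1$ on each of $E_t$ and $B_{t+1}$. The two values agree, for otherwise $\xi$ would split. Thus the idempotent is $0$ or $1$.
\end{proof}

\section{Higgs fields and balanced tables}

In this section $\operatorname{char}k=0$. Fix a root $\alpha=(m;r)$ with $m\geq1$ and coprime coordinates. No integer vector $(m';r')$ with $0<m'<m$ is proportional to $\alpha$. So we can choose $\zeta_j,\eta_j\in k$ such that the linear form
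\[
\zeta(m';r')=\sum_j\bigl(\zeta_jr'_j+\eta_j(m'-r'_j)\bigr)
\]
vanishes at $\alpha$, but at none of the finitely many integer vectors with $0<m'<m$ and $0\leq r_j'\leq m'$. This is our only use of the characteristic.

Let $E$ have type $\alpha$. Put $\cP=\sHom(E,E)$, and let $\cN\subseteq\cP$ be the subsheaf acting as zero on all $V_j$ and $W_j$. Let $\omega=\Omega^1_{\PP^1}$. In a basis adapted to $W_j$, with local coordinate $x$ at $p_j$, we have
\[
\cP=\begin{pmatrix}\OO&\OO\\ x\OO&\OO\end{pmatrix},\qquad \cN=\begin{pmatrix}x\OO&\OO\\ x\OO&x\OO\end{pmatrix}.
\]
So the trace pairing $\cP\otimes\cN\to\OO(-D)$ is perfect. Writing $\cN'=\cN\otimes\omega(D)$, Serre duality gives
\[
H^1(\cN')=(\End E)^*,\qquad H^1(\cP)=H^0(\cN')^* .
\]
By a \emph{Higgs field} we mean a section $\theta$ of $\cP\otimes\omega(D)$ whose residue at $p_j$ acts as $\zeta_j$ on $V_j$ and as $\eta_j$ on $W_j$. It satisfies $[\theta,\cP]\subseteq\cN'$. The next lemma is the Higgs form of Weil's criterion; compare \cite[Theorem 7.1]{CB1} and \cite{Let}.

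\begin{lem}\label{weil}
The factorization $E$ has a Higgs field $\theta$ if and only if it is indecomposable. In that case the generic fibre of $F$ has no proper nonzero $\theta$-invariant subspace, and only the scalars in $\End E$ commute with $\theta$.
\end{lem}

\begin{proof}
The residues are prescribed in $(\cP\otimes\omega(D))/\cN'$, so the obstruction to the existence of $\theta$ lies in $H^1(\cN')$. Up to sign it is the functional
\[
g\longmapsto\sum_j\bigl(\zeta_j\tr(g|V_j)+\eta_j\tr(g|W_j)\bigr)
\]
on $\End E$. This vanishes on scalars and on nilpotent elements, but not on a nontrivial idempotent. The first claim follows.

A proper nonzero invariant subspace defines an invariant subbundle $F'$ of rank $0<m'<m$. Let $r_j'$ be the dimension of the image of $F'|_{p_j}$ in $V_j$. The residue theorem for $\tr(\theta|F')$ gives $\zeta(m';r')=0$, a contradiction. Finally, if $g$ commutes with $\theta$ and $c\in k$ is an eigenvalue of $g$, then $\ker(g-c)$ is invariant, so $g=c$.
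\end{proof}

We now show that these pairs are unobstructed, as in \cite{BR}.

\begin{lem}\label{deform}
Let $\theta$ be a Higgs field on $E$. Let $\xi\in H^1(\cP)$ be orthogonal to $[\theta,g]$ for all $g\in\End E$. Then $(E,\theta)$ extends to a family over $k[[\tau]]$, with the same $\zeta_j,\eta_j$, in which the first order deformation of $E$ has class $\xi$.
\end{lem}

\begin{proof}
Cover $\PP^1$ by two affine open sets $U_0,U_1$, with intersection $U$. We look for
\[
\gamma\in1+\tau H^0(U,\cP)[[\tau]],\qquad \theta_i\in\theta+\tau H^0(U_i,\cN')[[\tau]]
\]
such that $\gamma\theta_1\gamma^{-1}-\theta_0=0$.

Given a solution modulo $\tau^N$, the coefficient $\varepsilon$ of $\tau^N$ on the left is a section of $\cN'$ over $U$. Changing $\theta_0,\theta_1$ in order $N$ changes $\varepsilon$ by an arbitrary coboundary. Adding $\tau^N\gamma_N$ to $\gamma$ changes it by $[\gamma_N,\theta]$.

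For $N=1$, let $\gamma_1$ represent $\xi$. Then $[\gamma_1,\theta]$ is a coboundary, by Serre duality and the hypothesis on $\xi$.

For $N\geq2$, we need the class of $\varepsilon$ to lie in the image of $[-,\theta]:H^1(\cP)\to H^1(\cN')$. By duality this image is the annihilator of the centralizer of $\theta$, and that centralizer is $k$. So we need $\tr\varepsilon$ to vanish in $H^1(\omega)$. It does, because $\tr\varepsilon$ is the coefficient of $\tau^N$ in $\tr\theta_1-\tr\theta_0$, and sections of $\cN'$ have regular trace.

Regluing $E$ by $\gamma$ gives a formal family. It is algebraic by Grothendieck's existence theorem.
\end{proof}

\begin{prop}\label{generic}
For every $d\in\Z$, there is an indecomposable of type $\alpha$ and degree $d$ whose table is balanced.
\end{prop}

\begin{proof}
For a bundle $H$ on $\PP^1$ put $\nu(H)=\sum_{s\in\Z}\min\bigl(h^0(H(s)),h^1(H(s))\bigr)$. By Theorem \ref{kac} and Lemma \ref{weil}, there are pairs $(E,\theta)$ of type $\alpha$ and degree $d$. Choose one with $\nu(F)+\nu(G)$ minimal.

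Suppose that $H\in\{F,G\}$ has two line summands whose degrees differ by at least $2$. A nonzero map from the lower one to the higher one twisted by $\omega$ gives a map $\sigma:H\to H\otimes\omega$ of rank one. Since $\sEnd(H)(-D)\subseteq\cN$, we have $\sigma\in H^0(\cN')$.

We claim that $\sigma\neq[\theta,g]$ for all $g\in\End E$. Otherwise $\tr(\theta^s\sigma)=0$ for all $s\geq0$. On the generic fibre, write $\sigma(x)=\lambda(x)y$ with $\lambda$ a linear form. Then $\lambda(\theta^sy)=0$ for all $s$. So the vectors $\theta^sy$ span a proper nonzero invariant subspace, against Lemma \ref{weil}.

Hence some $\xi\in H^1(\cP)$ is orthogonal to all $[\theta,g]$ but not to $\sigma$. Its image in $H^1(\sEnd H)$ pairs nontrivially with $\sigma$, so it is nonzero. Lemma \ref{deform} gives a family over $k[[\tau]]$ in which $H$ deforms nontrivially.

The splitting type of $H$ must change on the generic fibre of this family. Otherwise the identity of $H$ would lift by Grauert's theorem, and would trivialize the deformation. By semicontinuity, $\nu(F)+\nu(G)$ is strictly smaller on the generic fibre.

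The existence of a pair $(E,\theta)$ with given type and table is a finite system of polynomial equations and inequations over $k$ in the coefficients of $\varphi$, $\psi$ and $\theta$. For the table of the generic fibre, this system has a solution over an extension of $k$. By the Nullstellensatz it has one over $k$, which contradicts minimality.
\end{proof}

\begin{thm}\label{balanced}
A balanced table of size $m\geq1$ occurs if and only if $q_n(m,e)\leq1$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{kac}. A balanced table is determined by $m$, $e$ and $\sum a_i$. So Lemma \ref{roots} and Proposition \ref{generic} give sufficiency, unless $n=4$ and $e=2m$. In that case $b_i=a_i+2$ for all $i$, and these are the tables of type I in \cite[Corollary 5.2]{G1}.
\end{proof}

\section{Betti tables of indecomposable matrix factorizations}

We now deduce the remaining parts of the main theorem. All tables in this section have size $m\geq2$, and $k$ has any characteristic unless we say otherwise.

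\begin{cor}\label{square}
A table belongs to an indecomposable with all entries of $\varphi$ and $\psi$ in $\m^2$ if and only if all its gaps are at least $2$.
\end{cor}

\begin{proof}
Necessity is Proposition \ref{interlace}. Conversely, if all gaps are at least $2$, then the segments are singletons. The table is sparse, since $d_i+d_{i+1}=n+g_i-g_i^*$. The factorization built in Theorem \ref{chain} is upper triangular. So the nonzero entries in row $i$ of $\varphi$ have degree at least $d_i\geq2$, and those in row $i$ of $\psi$ have degree at least $n-d_i\geq2$.
\end{proof}

\begin{cor}\label{small}
A table with $e\leq n$ or $e\geq(m-1)n$ occurs if and only if it is interlacing and $q_n(m,e)\leq1$. In particular this decides all tables of size two.
\end{cor}

\begin{proof}
The conditions are necessary by Propositions \ref{interlace} and \ref{tits}. They are invariant under syzygies, so for the converse we may assume $e\leq n$. Then $q_n(m,e)=1+(m-1)(m+1-e)$, so $e>m$. The table is therefore sparse.
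\end{proof}

\begin{thm}\label{plateauthm}
If a plateau of height $c$ occurs, then $q_n(c,e)\leq1$. The converse holds if $\operatorname{char}k=0$.
\end{thm}

\begin{proof}
Write $x_+=\max(x,0)$. In the notation of \eqref{plateau}, we have $e=u+wc+v$ and
\begin{align*}
F&=\OO^{u}\oplus\OO(-1)^{(c-u)_+}\oplus\OO(-w-1)^{(v-c)_+},\\
G&=\OO(-1)^{(u-c)_+}\oplus\OO(-w-1)^{(c-v)_+}\oplus\OO(-w-2)^{v}.
\end{align*}
Necessity is Proposition \ref{tits} with $N=w+2$.

Conversely, Theorem \ref{balanced} gives an indecomposable $E'$ with balanced table, size $c$, multiplicity $e$ and $\sum a_i'=c-u$. Then $\sum b_i'=(w+1)c+v$, so all $b_i'\geq w+1\geq2$.

If $u\leq c$, then $F'=\OO^u\oplus\OO(-1)^{c-u}$. If $u>c$, then all $a_i'\leq0$. In that case Lemma \ref{flat}(3) replaces $F'$ by $\OO^u$ and adds $u-c$ relations of degree $1$.

Likewise, if $v\leq c$, then $G'=\OO(-w-1)^{c-v}\oplus\OO(-w-2)^v$. If $v>c$, then all $b'_i\geq w+2$. In that case we apply Lemma \ref{flat}(3) to the transpose, shifted by $w+2$, and transpose back. This replaces $G'$ by $\OO(-w-2)^v$ and adds $v-c$ generators of degree $w+1$.

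The result has the required table, and is indecomposable by Lemma \ref{flat}(1).
\end{proof}

\subsection*{The quartic case}
For $n=4$, the inequality $q_4(m,e)\leq1$ says that
\[
|e-2m|\leq1,\qquad\text{or}\qquad |e-2m|=2\ \text{ and $m$ is odd}.
\]
The balanced tables satisfying it are the types I--V of \cite[Corollary 5.2]{G1}, together with the two families with $r$ even in \cite[Corollary 5.1]{G1}.\footnote{The last table displayed there contains a misprint. By the cohomology table it is derived from, its second column should read $1,r,0,0$.} The two remaining families are the plateaus with $w=1$, $c=r$ and $\{u,v\}=\{1,r+1\}$. For these, $q_4(r,2r+2)\leq1$ says precisely that $r$ is odd. Thus all nine shapes, with their parity conditions, are instances of Theorems \ref{balanced} and \ref{plateauthm}.

\subsection*{The wild case}
For $n\geq5$ no list of the same form exists. By a \emph{linear family} we mean a set of tables whose Betti numbers, up to shift, are affine functions with integer coefficients of finitely many parameters in $\Z_{\geq0}$.

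\begin{cor}
An indecomposable of size $m$ and multiplicity $e$ exists if and only if $q_n(m,e)\leq1$. For $n\geq5$, the tables which occur are not a finite union of linear families.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{kac} and Lemma \ref{roots}. Put $\kappa_\pm=\frac12\bigl(n\pm\sqrt{n^2-4n}\bigr)$. Then
\[
n\,q_n(m,e)=(e-\kappa_-m)(e-\kappa_+m)+\rho(n-\rho).
\]
So as $m\to\infty$, the ratios $e/m$ accumulate exactly on $[\kappa_-,\kappa_+]$. The number $\kappa_+$ is irrational for $n\geq5$. For a finite union of linear families, the largest accumulation point would be rational.
\end{proof}

\begin{rem}
The conditions in part (1) of the main theorem are not sufficient for any $n\geq4$. Take
\[
F=\OO^{n-1},\qquad G=\OO(-1)^{n-2}\oplus\OO(-3).
\]
This table is interlacing, and $q_n(m,e)=q_n(n-1,n+1)=5-n\leq1$. It is a plateau of height $1$ with $q_n(1,n+1)=3$, so it does not occur.
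\end{rem}

\begin{rem}
Fix $m$ and normalize $a_1=0$. The interlacing tables are the lattice points, off certain facets, of the $n$-th dilate of a fixed polytope of dimension $2m-1$. Corollary \ref{square} realizes all of them except those on the hyperplanes $g_i=1$ and $g_i^*=1$. So the proportion of interlacing tables left undecided is $O(1/n)$. We do not know a criterion which decides all of them.
\end{rem}

\end{document}
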